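\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Esp}{E_{\rm sp}}

\begin{document}

\title{Performance Limits of Successive Decoding\\ of Interleaved Concatenated Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Concatenated codes whose outer codes are decoded one after another are considered. This class includes Reed-Solomon polar concatenated codes, multilevel codes, and polar codes with any fixed kernel under list decoding. We prove that no scheme in the class attains the optimal error-decay rate. On every binary-input symmetric channel with finite output alphabet and capacity $I$ strictly between its extreme values, the error exponent at any rate $0<R<I$ falls short of the sphere-packing exponent. The shortfall is at least of order $(I-R)^4$ near capacity. The bound is uniform over all linear inner transforms, all outer codes and all outer decoders, and it persists when the decoder keeps subexponentially many candidates. Worst-case errors are also considered. We show that successive decoding misses the list decoding capacity of binary codes at every radius. At relative radius $(1-\varepsilon)/2$, where the capacity is of order $\varepsilon^2$, it supports at most $17\varepsilon^3$ bits per symbol. The order $\varepsilon^3$ of the Blokh-Zyablov bound is therefore the best possible for the whole class.
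\end{abstract}

\section{Introduction}

Polar codes \cite{Arikan} achieve capacity at low complexity, but their error probability decays only like $2^{-\sqrt N}$ in the block length $N$ \cite{AT}. Concatenation was proposed as a remedy in \cite{BJE}. Mahdavifar, El-Khamy, Lee and Kang \cite{MELK} interleaved several polar codewords with outer Reed-Solomon (RS) codes and decoded the outer codes successively. They obtained error probability $2^{-N^{1-\epsilon}}$ at quasi-linear cost, with the aim of closing the gap to the information-theoretic limit. At a fixed rate $R$ between the critical rate and the capacity, this limit is $e^{-N\Esp(R)+o(N)}$, where $\Esp$ is the sphere-packing exponent \cite{Gallager,SGB}. It is natural to ask whether better components can bring such a scheme all the way to it.

The question is as old as concatenation. Forney \cite{Forney} obtained a positive exponent with polynomial complexity. Blokh and Zyablov \cite{BZ} improved it with multilevel codes, and their exponent can be approached in linear time \cite{WL}. Multistage decoding goes back to \cite{IH}. Its exponent for a given polar transform with random outer codes is analyzed in \cite{GB}. Large kernels give a nearly optimal gap to capacity \cite{GRY}, and a nearly optimal trade-off between this gap and a subexponential error probability \cite{WD}. None of these schemes reaches $\Esp(R)$. In each case one could blame a particular component, such as the inner transform, the outer code, or the hard decisions passed to the outer decoder.

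The situation for worst-case errors is similar. Binary codes can be list decoded from a fraction $(1-\varepsilon)/2$ of errors at rate $\Theta(\varepsilon^2)$. The concatenated codes of Guruswami and Rudra \cite{GR08,GR09} are decoded in polynomial time, but have rate $\Theta(\varepsilon^3)$. Efficient list decoding up to capacity over a fixed alphabet is listed as an open problem in \cite{KR}.

The converse results known to us concern particular decoders or codes. Jacobs and Berlekamp \cite{JB} bounded the computation of sequential decoding on the raw channel. Mondelli, Hassani and Urbanke \cite{MHU} showed that a fixed list size does not change the scaling exponent under maximum a posteriori list decoding. Co\c{s}kun and Pfister \cite{CP} related the list size of successive cancellation (SC) decoding to the conditional entropy of the bits decoded so far. We know of no bound that holds uniformly over the inner transform.

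In this paper, we show that the loss is caused by successive decoding itself. Our model allows any linear inner transforms on blocks of length $o(N)$, any fixed order of the transformed bits, and any outer code. The decoder has unlimited computing power and may keep $e^{o(N)}$ candidates. Its only restriction is that it does not exploit the outer constraints on bits it has not yet reached. We prove that its exponent is at most $\Esp(R)-\delta$, where $\delta>0$ depends only on the channel and the rate (Theorem~\ref{thm:exp}).

For worst-case errors, we deduce that such decoders miss the list decoding capacity at every radius (Corollary~\ref{cor:radius}). At low rates the loss is polynomial: the best rate is $\Theta(\varepsilon^3)$ (Theorem~\ref{thm:cube}).

Both theorems come from cutting the decoder into two stages at a suitable point. The decoder fails if either stage fails, so each stage has to withstand the noise that is worst for it. We construct two different noise distributions whose combined effect exceeds that of any single one. For the exponent, the noise is adapted to the posterior probabilities of the individual code bits. The change of measure is that of Haroutunian \cite{Haroutunian}, and the derivative formula we use is the generalized EXIT formula of \cite{MMRU}. The argument at low rates is an information-theoretic form of Sudakov's minoration \cite{LT}, proved with the coupling of Marton \cite{Marton}.

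Our results are converses. We do not construct efficient codes with the optimal exponent, and we do not rule them out for decoders of other kinds.

The paper proceeds as follows. Section~\ref{sec:two} collects background on symmetric channels. Section~\ref{sec:three} describes the codes, and Section~\ref{sec:four} describes the decoders. The bounds are proved in Section~\ref{sec:five}. Section~\ref{sec:six} discusses their scope.

\section{Symmetric channels and the sphere-packing exponent}
\label{sec:two}

Logarithms are natural, and rates are in nats unless stated otherwise. Let $W:\F_2\to\cY$ be a binary-input symmetric memoryless channel with finite $\cY$. There is an involution $y\mapsto\bar y$ with $W(y|1)=W(\bar y|0)$. We discard outputs that never occur, and assume that the capacity satisfies $0<I(W)<\ln2$. Then
$$
\cY_c=\{y: W(y|0)W(y|1)>0\}
$$
is not empty. For $\rho\ge0$, let
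$$
a(y)=\tfrac12\sum_xW(y|x)^{\frac1{1+\rho}},\qquad
E_0(\rho)=-\ln\sum_ya(y)^{1+\rho}.
$$
The sphere-packing exponent is $\Esp(R)=\sup_{\rho\ge0}(E_0(\rho)-\rho R)$. It is the exponent of the best codes at all rates above the critical rate. If the decoder may output a list of large constant size, it is the exponent of the best codes at every positive rate \cite{Gallager,SGB}.

The function $E_0$ is smooth and concave, with $E_0'(0)=I(W)$. It is bounded because $\cY_c$ is not empty. Fix $R_1\in(0,I(W))$ and a rate $R\in[R_1,I(W))$. There is then a $\rho>0$ with $E_0'(\rho)=R$, and it is at most $\rho_1=\sup E_0/R_1$. \emph{All constants, including those in $O(\cdot)$, depend only on $W$ and $R_1$.} In particular,
\begin{equation}\label{eq:gap}
I(W)-R=O(\rho).
\end{equation}

The \emph{tilted channel} is
$$
V(y|x)=e^{E_0(\rho)}\,W(y|x)^{\frac1{1+\rho}}a(y)^\rho .
$$
It is symmetric and has the same zero entries as $W$. Let $i(x;y)$ be its information density under a uniform input. Direct substitution gives
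\begin{equation}\label{eq:tilt}
\ln\frac{V(y|x)}{W(y|x)}=E_0(\rho)-\rho\, i(x;y)
\end{equation}
whenever $W(y|x)>0$. It also gives $I(V)=E_0'(\rho)=R$ and $D(V\|W)=\Esp(R)$. We write $E=\Esp(R)$.

Let $\omega$ be the uniform distribution on $\cY_c$, and define
$$
V_\xi(y|x)=(1-\xi)V(y|x)+\xi\,\omega(y),
$$
$$
s=R-\sum_y\omega(y)\,i(0;y).
$$
Since $e^{i(0;y)}+e^{i(1;y)}=2$, we have $i(0;y)+i(1;y)\le0$. By symmetry of $\omega$, it follows that $s\ge R\ge R_1$.

\begin{lemma}\label{lem:family}
For $|\xi|$ below a positive constant, $V_\xi$ is a symmetric channel with $V_\xi(y|x)=(1+O(|\xi|))V(y|x)$. It becomes more degraded as $\xi$ increases, and
\begin{align}
I(V_\xi)&=R-s\xi+O(\xi^2),\label{eq:Ixi}\\
D(V_\xi\|W)&=E+\rho s\xi+O(\xi^2).\label{eq:Dxi}
\end{align}
\end{lemma}
\begin{IEEEproof}
The nonzero entries of $V$ are bounded below for $\rho\le\rho_1$, and they include all entries with $y\in\cY_c$. This gives the first claim. For $\tau>0$, the channel $V_\xi$ is obtained from $V_{\xi-\tau}$ by replacing the output, with probability $\tau/(1-\xi+\tau)$, by a sample of $\omega$. This gives the degradation.

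The mean of $i(0;y)$ under $V_\xi(\cdot|0)$ is $R-s\xi$. The capacity $I(V_\xi)$ differs from this mean by $D(V_\xi\|V)$ minus the divergence between the two output distributions. Both are $O(\xi^2)$, which proves \eqref{eq:Ixi}. Averaging \eqref{eq:tilt} under $V_\xi(\cdot|0)$ proves \eqref{eq:Dxi}.
\end{IEEEproof}

\section{Interleaved concatenated codes}
\label{sec:three}

An \emph{interleaved transform} of length $N$ is specified as follows. The coordinates are partitioned into blocks of lengths $n_1,\dots,n_m$. Each block is the image of its own input bits under an invertible binary matrix. The input bits of all blocks are listed in some fixed order as $u_1,\dots,u_N$. This defines a linear bijection between $u_1^N$ and the transmitted word $x\in\F_2^N$.

The \emph{outer code} is an arbitrary set of vectors $u_1^N$, used with equal probability. It need not be linear, and it need not split into separate codes for separate levels.

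Let $C_t$ be the space of words $x$ with $u_1=\dots=u_t=0$. Thus
$$
\F_2^N=C_0\supset C_1\supset\dots\supset C_N=\{0\},
$$
and knowing $u_1^t$ is the same as knowing the coset $x+C_t$. Every $C_t$ is a direct sum of codes supported on the individual blocks.

For $x\in\F_2^N$ and $z\in\cY^N$, let $x*z$ be obtained from $z$ by applying the involution wherever $x_j=1$. A distribution $\nu$ on $\cY^N$ defines a channel with output $x*Z$, where $Z\sim\nu$. We call $\nu$ a \emph{block law} if the blocks of $Z$ are independent. Memoryless symmetric channels are block laws, and we denote them by $W$, $V_\xi$, and so on.

For a block law $\nu$ and a \emph{uniform} $U_1^N\in\F_2^N$, define
\begin{align*}
A_t(\nu)&=\tfrac1N I(U_1^t;Y),\\
B_t(\nu)&=\tfrac1N I(U_{t+1}^N;Y\,|\,U_1^t),\\
D(\nu)&=\tfrac1N D\bigl(\nu\,\|\,W^N(\cdot|0)\bigr).
\end{align*}
Equivalently, $NB_t(\nu)=I(X;Y)$ for $X$ uniform on $C_t$. The chain rule gives $A_t(V_\xi)+B_t(V_\xi)=I(V_\xi)$.

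The \emph{mixture} of two block laws with weights $1-\alpha$ and $\alpha$ is formed by choosing between them independently in each block. It is again a block law. Each of $A_t$, $B_t$ and $D$ is a sum over the blocks of convex functions of the law of that block. Hence all three are convex under mixtures.

\section{Successive decoding methods}
\label{sec:four}

\subsection{The decoder model}

Let $\sigma>0$. A \emph{$\sigma$-successive decoder} consists of an interleaved transform whose blocks have length at most $\sigma N$, together with lists $\cL_t(y)\subseteq\F_2^t$ for $t=1,\dots,N$, such that
\begin{itemize}
\item $|\cL_t(y)|\le e^{\sigma N}$, and
\item $\cL_t(c*y)=\cL_t(y)$ for every $c\in C_t$.
\end{itemize}
The decoder \emph{succeeds} if $u_1^t\in\cL_t(y)$ for all $t$. Its output is the list $\cL_N(y)$, which may consist of a single word. Note that the definition forces $N\ge1/\sigma$.

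The second condition says that the bits after position $t$ are treated as unknown and unconstrained while the first $t$ bits are being decoded. The likelihood of a prefix $u_1^t$ in SC decoding is the average of $W^N(y|x)$ over a coset of $C_t$. It does not change when $y$ is replaced by $c*y$. The same holds for the maximum over the coset, and for the corresponding quantities of a single block. Any list computed from these numbers and from the outer code therefore satisfies the condition. Randomized decoders are covered by fixing their best random choices.

\subsection{Decoders covered by the model}

\emph{RS-polar and multilevel codes.} Take $m$ inner blocks of length $n$ and outer symbols of $b$ bits, and order the bits level by level. At the end of a level, let $\cL_t$ consist of the decisions made so far. Inside a level, append all possible values of its at most $mb$ undecided bits. The result is $\sigma$-successive with $\sigma=\max(1/m,\,b/n)$. This applies to the successive decoders of \cite{MELK}, with hard or soft outer decoding. It applies equally when the outer decoders are maximum-likelihood decoders. Keeping $L$ candidates between levels adds $(\ln L)/N$ to $\sigma$.

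\emph{Polar codes under list decoding.} Write $N=mn$. The first $km$ inputs of the polar transform are in bijection with the first $k$ inputs of each of its $m$ constituent transforms of length $n$. At these positions, the $L$ surviving paths of the list decoder \cite{TV} form an admissible list. Between them we append all continuations. Hence $\sigma=\max(1/m,\,1/n+(\ln L)/N)$ suffices. This covers any outer check or convolutional precoding \cite{PAC}, and the same argument applies to any fixed kernel.

\emph{Trellis decoding.} Take blocks of length one. Any list that depends only on $y_1^t$ is admissible. An example is the set of survivors of a Viterbi decoder with at most $e^{\sigma N}$ states.

\section{Theoretical performance limits}
\label{sec:five}

We first bound the rate that can be carried before and after any position $t$. We then construct noise that makes these two bounds small, first for the error exponent and then for worst-case errors.

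\subsection{The rates of the two stages}

In this subsection, $U_1^N$ is uniform on the outer code.

\begin{lemma}\label{lem:fano}
Suppose that a $\sigma$-successive decoder fails with probability at most $\epsilon$ under a block law $\nu$. Then for every $t$,
\begin{align*}
\tfrac1NH(U_1^t)&\le A_t(\nu)+2\sigma+\epsilon,\\
\tfrac1NH(U_{t+1}^N|U_1^t)&\le B_t(\nu)+2\sigma+\epsilon .
\end{align*}
\end{lemma}
\begin{IEEEproof}
The list $\cL_t(Y)$ is a function of the orbit $[Y]=\{c*Y:c\in C_t\}$. The law of this orbit depends on the input only through $U_1^t$. The mutual information $I(U_1^t;[Y])$ is a concave function of the distribution of $U_1^t$, and it is invariant under translations of that distribution. It is therefore largest for the uniform distribution, where it is at most $NA_t(\nu)$. Fano's inequality for lists gives
$$
H(U_1^t\,|\,[Y])\le\ln2+\sigma N+\epsilon N\ln2\le(2\sigma+\epsilon)N,
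$$
and the first bound follows.

Given $U_1^t$, the input lies in a coset of $C_t$. The same concavity argument shows that $I(U_{t+1}^N;Y|U_1^t)\le NB_t(\nu)$. Fano's inequality for $\cL_N$ then gives the second bound.
\end{IEEEproof}

\begin{lemma}\label{lem:change}
Let $\delta>0$, and suppose that a $\sigma$-successive decoder fails over $W$ with probability at most $e^{-N(E-\delta)}$. Then under any block law with $D(\nu)\le E-2\delta$, it fails with probability at most $O(\sigma/\delta^2)+e^{-\delta/(2\sigma)}$.
\end{lemma}
\begin{IEEEproof}
Let $\Omega=\ln(\nu(Z)/W^N(Z|0))$ with $Z\sim\nu$. This is a sum of independent terms, one for each block. The term of block $\ell$ is at most $O(n_\ell)$, and it is below $-v$ with probability at most $e^{-v}$. Its second moment is thus $O(n_\ell^2)$, and the variance of $\Omega$ is $O(\sigma N^2)$.

By Chebyshev's inequality, $\Omega>N(E-\frac32\delta)$ with probability $O(\sigma/\delta^2)$. Outside this event, $\nu(Z)\le e^{N(E-\frac32\delta)}W^N(Z|0)$. The remaining failures therefore have probability at most $e^{-\delta N/2}\le e^{-\delta/(2\sigma)}$.
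\end{IEEEproof}

\subsection{Asymptotic analysis of the error exponent}

If a decoder had exponent $E$, the tilted channel $V$ would have to be the worst admissible noise for both stages at once. We show that this is impossible. We start from a channel slightly noisier than $V$ and remove part of its noise. The removal favors those changes that reveal little about the codeword. Lemma~\ref{lem:local} shows that there is always something to gain in this way, and Lemma~\ref{lem:noise} carries out the construction.

For outputs $y\ne y'$ and $x\in\F_2$, put
$$
r_x=r_x(y,y')=\frac{\omega(y)V(y'|x)}{V(y|x)}\quad\text{if }y\in\cY_c,
$$
and $r_x=0$ otherwise. Let $\pi$ be a distribution on $\F_2$, let $\bar r=\pi_0r_0+\pi_1r_1$, and let $\beta$ be a real number. Whenever $\pi_xr_x>0$, put
$$
d_x=i(x;y')-i(x;y),\qquad \varphi_x=\beta d_x-\ln(r_x/\bar r).
$$
Terms with $\pi_xr_x=0$ are omitted from all sums below.

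\begin{lemma}\label{lem:local}
There is a constant $c_0>0$ such that, for all $y\in\cY_c$, all $\pi$ and all $\beta\in[\frac13,\frac23]$,
$$
\sum_{y'\ne y}\sum_x\pi_xr_x|\varphi_x|\ge c_0 .
$$
Moreover, $\sum_{y'\neq y}\sum_x\pi_xr_x|\ln(r_x/\bar r)|=O(1)$.
\end{lemma}
\begin{IEEEproof}
Both sums are continuous functions of $(\pi,\beta,\rho)$ on a compact set, with $\rho\in[0,\rho_1]$. Indeed, $\bar r$ can tend to zero while $r_x>0$ only when $r_{1-x}=0$. In that case $\pi_x\ln(r_x/\bar r)=-\pi_x\ln\pi_x$. It therefore suffices to show that the first sum never vanishes.

Suppose first that some $y'\in\cY_c$ has $i(0;y')\ne i(0;y)$. For this $y'$, the numbers $d_0$ and $d_1$ are nonzero and have opposite signs. Also $\ln(r_0/r_1)=d_0-d_1$. If $\pi_x=1$, then $\varphi_x=\beta d_x\ne0$. If $\pi_0\pi_1>0$, then $\varphi_0-\varphi_1=(\beta-1)(d_0-d_1)\ne0$.

Otherwise, $i(0;\cdot)$ is constant on $\cY_c$, and by symmetry it is zero there. The capacity is positive, so for each $x$ there is an output $y'$ that is possible only under $x$. For this output, $\varphi_x=\beta\ln2+\ln\pi_x$. If the sum vanished, every nonzero $\pi_x$ would equal $2^{-\beta}$. This is impossible, since $\frac12<2^{-\beta}<1$.
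\end{IEEEproof}

Fix $t$, and write $F(\xi)=B_t(V_\xi)$. This is a smooth function, since each transition probability of $V_\xi$ is either positive or identically zero.

\begin{lemma}\label{lem:noise}
There is a constant $c_1>0$ with the following property. Let $\eta,\kappa>0$ be below a small constant. Let $\tau=\eta/4$, $\xi\in[\eta/2,\eta]$ and $\beta\in[\frac13,\frac23]$. Then there are a block law $\nu$ and a real number $\Lambda=O(1)$ such that
\begin{align}
B_t(\nu)&\le F(\xi)-\tau F'(\xi)+\tau\kappa(\beta\Lambda-c_1)\notag\\
&\qquad+O(\eta^2+\eta\kappa^2),\label{eq:Bnu}\\
D(\nu)&\le E+\rho s(\xi-\tau)-\rho\tau\kappa\Lambda\notag\\
&\qquad+O(\eta^2+\eta\kappa^2).\label{eq:Dnu}
\end{align}
\end{lemma}
\begin{IEEEproof}
\emph{Construction.} Send a uniform $X\in C_t$ through $V_\xi$, and call the output $Y$. Apply Bayes' rule to the degradation in the proof of Lemma~\ref{lem:family}. It shows that an output $Y'_j$ of $V_{\xi-\tau}$ can be generated from $(X_j,Y_j)=(x,y)$ by moving to each $y'\ne y$ with probability
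\begin{equation}\label{eq:jump}
\frac{\tau\,\omega(y)V_{\xi-\tau}(y'|x)}{(1-\xi+\tau)V_\xi(y|x)}=\tau r_x(1+O(\eta)),
\end{equation}
and staying at $y$ otherwise. We call this the \emph{unbiased rule}.

At coordinate $j$, let $\pi$ be the conditional distribution of $X_j$ given the whole vector $Y$. Let $g_x$ be the sign of $\varphi_x$ at $(\pi,Y_j,y')$, with $g_x=0$ where $\varphi_x$ is undefined. The \emph{biased rule} multiplies the probability \eqref{eq:jump} by $1+\kappa g_x$. Given $(X,Y)$, apply this rule independently at all coordinates to obtain $Y'$. Let $\nu$ be the law of $Y'$ given $X=0$.

Since $C_t$ is a direct sum, $\pi$ depends only on the block containing $j$. Hence $\nu$ is a block law. For $c\in C_t$, the construction commutes with the map $(X,Y,Y')\mapsto(X+c,c*Y,c*Y')$. Hence the channel from $X$ to $Y'$ is the one defined by $\nu$.

For a quantity $h_x$ depending on $(\pi,Y_j,y')$, write
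$$
\langle h\rangle=\frac1N\sum_{j=1}^N\E\sum_{y'\ne Y_j}\sum_x\pi_xr_xh_x ,
$$
and let $\Lambda=\langle gd\rangle=O(1)$. The probability that $Y_j\in\cY_c$ is bounded below by a constant. Lemma~\ref{lem:local} therefore gives $\langle|\varphi|\rangle\ge c_1$ for a constant $c_1>0$, so that
\begin{equation}\label{eq:gain}
\langle g\ln(r/\bar r)\rangle=\beta\Lambda-\langle|\varphi|\rangle\le\beta\Lambda-c_1 .
\end{equation}

\emph{Information.} Given $(X,Y)$, the $Y'_j$ are independent, and $Y'_j$ depends on $X$ only through $X_j$. Thus
\begin{equation}\label{eq:sub}
I(X;Y')\le I(X;Y)+\sum_jI(X_j;Y'_j|Y).
\end{equation}
Let $f(p)=\sum_x\pi_xp_x\ln(p_x/\bar p)$, where $\bar p=\sum_x\pi_xp_x$. For a fixed value of $Y$, the $j$-th term of \eqref{eq:sub} is the sum of $f$ over the possible values of $Y'_j$. Here $p_x$ is the probability of that value given $X_j=x$.

The function $f$ is homogeneous of degree one. For $|h_x|\le\frac12$, it satisfies
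\begin{equation}\label{eq:taylor}
\begin{split}
0\le f(p(1+h))&-f(p)-\sum_x\pi_xp_xh_x\ln\frac{p_x}{\bar p}\\
&\le\sum_x\pi_xp_xh_x^2 .
\end{split}
\end{equation}
To see this, let $\psi(v)=(1+v)\ln(1+v)$ and $\bar h=\sum_x\pi_xp_xh_x/\bar p$. The middle expression equals $\sum_x\pi_xp_x\psi(h_x)-\bar p\,\psi(\bar h)$. Now use the convexity of $\psi$ and the bounds $v\le\psi(v)\le v+v^2$.

For a move to $y'$, apply \eqref{eq:taylor} with $p=\tau r$ and $h=\kappa g+O(\eta)$. For staying, apply it with $p=(1,1)$ and $h=O(\tau)$. With the last bound of Lemma~\ref{lem:local}, we obtain
\begin{equation}\label{eq:info}
\begin{split}
B_t(\nu)\le F(\xi)&+\tau\langle\ln(r/\bar r)\rangle+\tau\kappa\langle g\ln(r/\bar r)\rangle\\
&+O(\eta^2+\eta\kappa^2).
\end{split}
\end{equation}

It remains to identify the second term. Lower the channel parameter from $\xi$ to $\xi-\tau'$ at coordinate $j$ only. By degradation, $I(X;Y)$ increases by exactly $I(X_j;Y'_j|Y)$, where $Y'_j$ is generated by the unbiased rule with step $\tau'$. Expand this as above with $\kappa=0$, divide by $\tau'$, and let $\tau'\to0$. Summing the resulting partial derivatives over $j$ gives
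$$
-F'(\xi)=\langle\ln(r/\bar r)\rangle+O(\eta).
$$
Together with \eqref{eq:gain} and \eqref{eq:info}, this proves \eqref{eq:Bnu}.

\emph{Divergence.} Condition on $X=0$. At one coordinate, the $\chi^2$-divergence of the biased rule from the unbiased rule is $O(\tau\kappa^2)$. Under the unbiased rule, $Y'$ has law $V_{\xi-\tau}^N(\cdot|0)$. The chain rule and data processing give
$$
D\bigl(\nu\,\|\,V_{\xi-\tau}^N(\cdot|0)\bigr)=O(\tau\kappa^2)N .
$$
Hence $D(\nu)$ equals $O(\tau\kappa^2)$ plus the mean under $\nu$ of
$$
\frac1N\sum_j\ln\frac{V_{\xi-\tau}(Y'_j|0)}{W(Y'_j|0)} .
$$
Under the unbiased rule, this mean is $E+\rho s(\xi-\tau)+O(\eta^2)$, by \eqref{eq:Dxi}. By \eqref{eq:tilt}, a move from $y$ to $y'$ changes the $j$-th logarithm by $-\rho d_0+O(\eta)$. The bias multiplies the probability of this move by $1+\kappa g_0$.

By the symmetry noted above, an average given $X=0$ equals the corresponding average over a uniform $X\in C_t$, with $X_j$ in place of $0$. The bias therefore changes the mean by $-\rho\tau\kappa\langle gd\rangle+O(\eta^2)$. This proves \eqref{eq:Dnu}.
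\end{IEEEproof}

\begin{theorem}\label{thm:exp}
Let $W$ be a binary-input symmetric channel with finite output alphabet, and let $0<R_1<I(W)<\ln2$. There is a constant $c>0$ such that the following holds for every $R\in[R_1,I(W))$, with
$$
\delta=c\,(I(W)-R)^4 .
$$
For some $\sigma>0$ depending only on $W$, $R_1$ and $R$, every code of rate at least $R-\delta$ fails under every $\sigma$-successive decoder with probability greater than
$$
e^{-N(\Esp(R)-\delta)} .
$$
\end{theorem}
\begin{IEEEproof}
Set $\kappa=c_2\rho$, $\eta=c_3\rho^2$ and $\Delta=\eta^2/\rho$. The constant $c_2$ will be chosen small, and $c_3$ much smaller. The constants hidden in $O(\cdot)$ do not depend on them. Note that $\eta^2=O(\Delta)$, and that $\Delta/\eta=c_3\rho$ is small.

By \eqref{eq:gap}, we can choose $c$ so that $\delta\le\Delta/2$ and $2\delta\le\rho s\Delta$. Suppose that some code and decoder violate the claim. For a block law, define its normalized excess cost
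$$
\chi(\nu)=\frac{D(\nu)-E}{\rho s}.
$$
This is convex under mixtures, and $\chi(V_\xi)=\xi+O(\xi^2/\rho)$ by \eqref{eq:Dxi}.

\emph{Choice of the cut.} Consider the numbers
$$
\beta_t=\frac{B_t(V_{-\eta})-B_t(V)}{s\eta}.
$$
We have $\beta_0=1+O(\eta)$ by \eqref{eq:Ixi}, and $\beta_N=0$. For any law, $B_{t-1}-B_t$ lies between $0$ and $(\ln2)/N\le\sigma$. For small $\sigma$, there is thus a $t$ with $\beta=\beta_t\in[\frac13,\frac23]$.

Fix this $t$. Write $F(\xi)=B_t(V_\xi)$ and $G(\xi)=A_t(V_\xi)$. Both functions are nonincreasing, by degradation. Their sum is $R-s\xi+O(\xi^2)$. Hence
\begin{equation}\label{eq:slopes}
\begin{split}
F(-\eta)&=F(0)+\beta s\eta,\\
G(-\eta)&=G(0)+(1-\beta)s\eta+O(\Delta).
\end{split}
\end{equation}

\emph{Both stages are tight at $V$.} The two entropies in Lemma~\ref{lem:fano} add up to the logarithm of the code size. Lemmas~\ref{lem:fano} and~\ref{lem:change} therefore show, for small $\sigma$, that there are numbers $a,b$ with $a+b\ge R-\Delta$ such that
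\begin{equation}\label{eq:ab}
\chi(\nu)\le-\Delta\quad\Longrightarrow\quad A_t(\nu)\ge a,\ \ B_t(\nu)\ge b .
\end{equation}
The channel $V_{-2\Delta}$ satisfies the hypothesis of \eqref{eq:ab}. Thus
$$
b\ge R-\Delta-G(-2\Delta)\ge F(-2\Delta)-O(\Delta)\ge F(0)-O(\Delta).
$$
In the same way, $a\ge G(0)-O(\Delta)$.

\emph{Supporting lines.} We claim that if $0\le z\le2\eta$ and $\chi(\nu)\le z$, then
\begin{equation}\label{eq:lines}
\begin{split}
B_t(\nu)&\ge F(0)-\beta sz-O(\Delta),\\
A_t(\nu)&\ge G(0)-(1-\beta)sz-O(\Delta).
\end{split}
\end{equation}
Let $K_0$ be a constant with $\chi(V_{-\eta})\le-\eta+K_0\Delta$, and let $K_1=3K_0+4$. Mix $\nu$ with $V_{-\eta}$, giving the latter the weight $\alpha$ determined by
$$
\frac{\alpha}{1-\alpha}=\frac{z+K_1\Delta}{\eta}\le3 .
$$
The excess cost of the mixture is at most $(1-\alpha)(3K_0-K_1)\Delta\le-\Delta$. By \eqref{eq:ab} and convexity,
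$$
(1-\alpha)B_t(\nu)+\alpha F(-\eta)\ge b\ge F(0)-O(\Delta).
$$
Substituting \eqref{eq:slopes} and dividing by $1-\alpha\ge\frac14$ gives the first line of \eqref{eq:lines}. The second line is obtained in the same way.

Apply \eqref{eq:lines} to $V_\xi$ for $0\le\xi\le\eta$, with $z=\xi+O(\Delta)$. The two lower bounds add up to $R-s\xi-O(\Delta)$, which is within $O(\Delta)$ of $F(\xi)+G(\xi)$. Each bound is therefore tight to within $O(\Delta)$, and
\begin{equation}\label{eq:linear}
F(\xi)=F(0)-\beta s\xi+O(\Delta),\qquad0\le\xi\le\eta .
\end{equation}
By the mean value theorem, some $\xi\in[\eta/2,\eta]$ satisfies
\begin{equation}\label{eq:mvt}
-F'(\xi)=\beta s+O(\Delta/\eta).
\end{equation}

\emph{The contradiction.} Take the law $\nu$ of Lemma~\ref{lem:noise} for this $\xi$, and put $\Delta'=\Delta+\eta\kappa^2/\rho$. From \eqref{eq:Bnu}, \eqref{eq:linear} and \eqref{eq:mvt},
$$
B_t(\nu)\le F(0)-\beta s(\xi-\tau)+\tau\kappa(\beta\Lambda-c_1)+O(\Delta').
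$$
From \eqref{eq:Dnu}, we have $\chi(\nu)\le z$ for some
$$
z=\xi-\tau-\tau\kappa\Lambda/s+O(\Delta').
$$
Since $\xi-\tau\in[\eta/4,3\eta/4]$, this $z$ lies in $[0,2\eta]$ when $c_2$ and $c_3$ are small. Hence \eqref{eq:lines} gives
$$
B_t(\nu)\ge F(0)-\beta s(\xi-\tau)+\tau\kappa\beta\Lambda-O(\Delta').
$$
Comparing the two bounds on $B_t(\nu)$ yields $c_1\tau\kappa=O(\Delta')$. After division by $\eta\rho$, this reads
$$
c_1c_2=O(c_3+c_2^2).
$$
This is false for $c_3=c_2^2$ and $c_2$ sufficiently small.
\end{IEEEproof}

Consider a sequence of codes whose rates tend to $R$, decoded with inner blocks of length $o(N)$ and lists of size $e^{o(N)}$. By Theorem~\ref{thm:exp}, its error exponent is at most $\Esp(R)-\delta$. Above the critical rate, this is strictly less than the exponent of the best codes.

\subsection{Analysis of worst-case error correction}

Now let $\cY=\F_2$ and $\bar y=y+1$. We say that a decoder \emph{corrects $e$ errors} if it succeeds for every codeword and every error pattern of weight at most $e$. With unrestricted list decoding, a fraction $q$ of errors can be corrected at all rates below $\ln2-h(q)$, where $h$ is the binary entropy function.

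\begin{corollary}\label{cor:radius}
For every $q\in(0,\frac12)$ there are $\delta,\sigma>0$ such that any code for which a $\sigma$-successive decoder corrects $qN$ errors has rate less than $\ln2-h(q)-\delta$.
\end{corollary}
\begin{IEEEproof}
Let $W$ be the binary symmetric channel with crossover probability $q/2$, and let $R=\ln2-h(q)$. Then $\Esp(R)$ is the binary divergence $D(q\,\|\,q/2)$. By the Chernoff bound, the decoder fails over $W$ with probability at most $e^{-N\Esp(R)}$. By Theorem~\ref{thm:exp}, the rate must be less than $R-\delta$.
\end{IEEEproof}

At low rates the loss is much larger. From here on we write bits as signs $\pm1$, so that addition becomes the coordinatewise product. The \emph{correlation} of an error pattern $Z$ is $\frac1N\sum_jZ_j$. A pattern has at most $(1-\varepsilon)N/2$ errors exactly when its correlation is at least $\varepsilon$. Define the \emph{width} of $C_t$ by
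$$
w_t=\frac1N\,\E\max_{c\in C_t}\sum_jQ_jc_j ,
$$
where $Q$ is uniform on $\{\pm1\}^N$. The next two lemmas show that a large width hurts the first stage and a small width hurts the second.

\begin{lemma}\label{lem:wide}
There is a block law $\nu$ with mean correlation $w_t$ and $A_t(\nu)=0$.
\end{lemma}
\begin{IEEEproof}
Choose a maximizer $c(Q)$ separately in each block, and let $Z=Q\,c(Q)$. The mean correlation of $Z$ is $w_t$. Its coset modulo $C_t$ is that of $Q$, which is uniform. Given $U_1^t$, the input is uniform on a coset of $C_t$, so the output is uniform on $\{\pm1\}^N$.
\end{IEEEproof}

\begin{lemma}\label{lem:narrow}
If $0<w_t\le\frac12$, there is a block law $\nu$ with mean correlation at least $\frac14$ and $B_t(\nu)\le4w_t^2\ln2$.
\end{lemma}
\begin{IEEEproof}
Put $\theta=2w_t$. Send a uniform $X\in C_t$ through the binary symmetric channel with crossover probability $(1-\theta)/2$, and call the output $Y$. Let $X'$ be an independent sample from the conditional distribution of $X$ given $Y$. Let $\nu$ be the law of $Z=XX'$. This is a block law supported on $C_t$.

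We have $H(Z)\ge H(Z|X,Y)=H(X|Y)$. The capacity of the channel is at most $\theta^2\ln2$. Therefore
$$
NB_t(\nu)=\ln|C_t|-H(Z)\le I(X;Y)\le N\theta^2\ln2 .
$$

The mean correlation of $Z$ is
$$
\lambda=\frac1N\sum_j\E\bigl(\E[X_j|Y]\bigr)^2 .
$$
To bound it from below, let $\mu_j=\E[X_j|Y_1^{j-1}]$, so that $\E[Y_j|Y_1^{j-1}]=\theta\mu_j$. Define $Q_j$ as follows. If $Y_j$ has the sign of $\mu_j$, flip it with probability $\theta|\mu_j|/(1+\theta|\mu_j|)$. Otherwise, keep it.

Then $Q_j$ is uniform given $(Y_1^{j-1},Q_1^{j-1})$, so $Q$ is uniform. Also $\Pr\{Q_j\ne Y_j\}=\theta\,\E|\mu_j|/2$. Since $X\in C_t$,
$$
w_t\ge\frac1N\sum_j\E[Q_jX_j]\ge\theta-\frac\theta N\sum_j\E|\mu_j|\ge\theta\bigl(1-\sqrt\lambda\bigr).
$$
The last step uses the Cauchy-Schwarz inequality and $\E\mu_j^2\le\E(\E[X_j|Y])^2$. As $\theta=2w_t$, we conclude that $\lambda\ge\frac14$.
\end{IEEEproof}

\begin{theorem}\label{thm:cube}
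Let $0<\varepsilon\le\frac15$ and $\sigma\le10^{-5}\varepsilon^5$. If a $\sigma$-successive decoder corrects $(1-\varepsilon)N/2$ errors, then the code has at most $2^{17\varepsilon^3N}$ codewords.
\end{theorem}
\begin{IEEEproof}
We have $w_0=1$ and $w_N=0$. Passing from $t$ to $t+1$ affects one block, so it changes the width by at most $\sigma$. Hence there is a $t$ with
$$
1.01\,\varepsilon\le w_t\le1.01\,\varepsilon+\sigma\le1.0101\,\varepsilon .
$$
Let $\nu_1$ be the law of Lemma~\ref{lem:wide}. Let $\nu_2$ be the mixture of the law of Lemma~\ref{lem:narrow}, with weight $4.04\,\varepsilon$, and uniform noise. Uniform noise has mean correlation zero and carries no information. Thus $\nu_1$ and $\nu_2$ both have mean correlation at least $1.01\,\varepsilon$, and
$$
A_t(\nu_1)=0,\qquad B_t(\nu_2)\le4.04\,\varepsilon\cdot4w_t^2\ln2\le11.44\,\varepsilon^3 .
$$

Under any block law, the variance of the correlation is at most $\sum_\ell n_\ell^2/N^2\le\sigma$. By Chebyshev's inequality, the decoder fails under each of the two laws with probability at most $10^4\sigma/\varepsilon^2\le0.1\,\varepsilon^3$.

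Apply the first bound of Lemma~\ref{lem:fano} with $\nu_1$ and the second with $\nu_2$, and add them. The rate is at most
$$
11.44\,\varepsilon^3+4\sigma+0.2\,\varepsilon^3<17\,\varepsilon^3\ln2 .
$$
\end{IEEEproof}

The order $\varepsilon^3$ cannot be lowered. The multilevel codes of \cite{GR09} approach the Blokh-Zyablov bound, which is of order $\varepsilon^3$ at this radius. Their decoder treats one outer code at a time and keeps polynomially many candidates. At each level, it uses only the set of inner cosets that come within a given distance of the received block. It is therefore $\sigma$-successive for any fixed $\sigma$, once the number of levels and the length are large. The best rate under successive decoding is thus $\Theta(\varepsilon^3)$, against a capacity of $\Theta(\varepsilon^2)$.

\section{Discussions and conclusion}
\label{sec:six}

We proved that successive decoding of interleaved concatenated codes cannot attain the sphere-packing exponent at any rate strictly between zero and the capacity. It also cannot attain the list decoding capacity at any radius. For the scheme of \cite{MELK}, this means that no choice of inner kernel, outer codes, rate allocation or soft outer decoder closes the gap to the optimal exponent above the critical rate. The only requirements are that there are many inner blocks and that each outer symbol is a small part of a block.

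Neither of the two size restrictions in the model can be dropped. If lists of size $2^N$ are allowed, the decoder can postpone all decisions to the end. If a single block of length $N$ is allowed, the last rows of the transform can generate a good linear code, and its maximum-likelihood decoder fits the model.

Several questions remain. We have not optimized the constant in Theorem~\ref{thm:exp}, and we do not know whether the power $4$ is sharp. Below the critical rate, the theorem gives a loss only relative to the best list decoders. Our proofs also assume linear inner transforms and a decoding order that is fixed in advance. They do not apply to message passing on expander graphs, or to algebraic decoders that treat a constant fraction of every inner block jointly. Gaussian elimination on the erasure channel shows that decoders of this last kind can be both efficient and optimal. Recent progress on list decoding of RS codes \cite{BCPZZ} makes them a natural place to look for the optimal exponent on other channels.

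\end{document}
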